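# Subalgebras of anticommutative algebras: Galois group, asymptotic count, and real subalgebras

Claude

*Autonomous unpublished manuscript*

## 1. Known and new results

Fix $2\le k\le n-2$ and an $n$-dimensional vector space $V$. An *algebra* is a point of $\mathcal A=\operatorname{Hom}(\Lambda^kV,V)$. Put
$$m=k+1,\qquad r=n-m,\qquad D=mr,\qquad G=\operatorname{Gr}(m,V).$$
Let $S$ and $Q$ be the tautological subbundle and quotient bundle on $G$. The $m$-dimensional subalgebras of an algebra are the zeros of the induced section of
$$E=\operatorname{Hom}(\Lambda^kS,Q)\cong S\otimes Q\otimes\det S^*.$$
Set $N=N_{m,r}=\int_Gc_D(E)$. This integer does not depend on the ground field.

**Known results.** Extending his work on $k=2$ [T1], Tevelev proved the following for a generic algebra over $\mathbb C$ [T2, Theorem 1]; see also [T3].

* There are no subalgebras of dimension strictly between $k+1$ and $n$.
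* The $k$-dimensional subalgebras form a smooth irreducible variety of dimension $(k-1)(n-k)$.
* There are $N>0$ subalgebras of dimension $k+1$. The number $N$ is an alternating sum over pairs of nested Young diagrams, and equals $(2^n-(-1)^n)/3$ if $k=n-2$.

For $k=n-2$ he also showed that the count holds outside an irreducible hypersurface, whose generic point has exactly one degenerate subalgebra [T2, Theorem 3]. I know of no later strengthening of these results for general $(n,k)$.

**New results.** The first theorem removes the restrictions on the characteristic and on $k$, and determines the Galois group.

**Theorem A.** *Let the ground field $K$ be algebraically closed, of any characteristic.*

1. *A generic algebra has no subalgebras of dimension strictly between $k+1$ and $n$. Its $k$-dimensional subalgebras form a smooth irreducible variety of dimension $(k-1)(n-k)$.*
2. *The algebras that do not have exactly $N$ subalgebras of dimension $k+1$ form an irreducible hypersurface $\mathcal E\subset\mathcal A$. A generic member of $\mathcal E$ has $N-1$ of them.*
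3. *The Galois group over $K(\mathcal A)$ of the $N$ subalgebras is the full symmetric group $\mathfrak S_N$.*

The second theorem replaces the sum over Young diagrams by one determinant, and gives a closed asymptotic formula for the whole range of $k$. Recall that the Plücker degree of $G$ is $\deg G=D!\prod_{i=0}^{m-1}i!/(r+i)!$.

**Theorem B.**

1. *Let $M(z)$ be the $n\times n$ matrix with entries $M_{ab}=[x^a]\,e^{zx}(1-x)^b$, $0\le a,b<n$. Then*
$$N=(-1)^{\binom m2}\,[t^m]\int_0^\infty e^{-z}\det\bigl(1+tM(z)\bigr)\,dz .$$
2. *Put $w=\frac1r-\frac1m$. As $n\to\infty$, uniformly for $2\le k\le n-2$,*
$$N=(1+o(1))\,\Phi(w)\,(1+w)^D\deg G,$$
*where*
$$\Phi(w)=e^{1/(w(1+w))}(1+w)^{2/w^2-1}(1+2w)^{(1-3/w^2)/2},\qquad \Phi(0)=e.$$

By interpolation, part 1 computes $N$ for all $k$ in $n^{O(1)}$ arithmetic operations, whereas the sum in [T2] has at least $\binom nm$ terms. For $k=2$, part 2 gives $N\sim\frac{256\sqrt3}{81\pi}\,8^n/n^4$.

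The third theorem extends the existence statement to the real numbers.

**Theorem C.** *Let the ground field be $\mathbb R$, and put $a=\lfloor m/2\rfloor$, $b=\lfloor r/2\rfloor$.*

1. *If $n$ or $k$ is odd, every algebra has a $(k+1)$-dimensional subalgebra. Every algebra outside $\mathcal E$ has at least $\binom{a+b}a$ of them.*
2. *If $n$ and $k$ are even, then $N\equiv\binom{a+b}a \pmod 2$. When this number is odd, every algebra has a $(k+1)$-dimensional subalgebra.*
3. *In the first remaining case, $(n,k)=(6,2)$, there is an algebra with no $3$-dimensional subalgebra.*

I do not decide real existence in the other remaining cases.

Three standard methods are used. These are Harris's method of double transitivity plus a transposition [H], the Dyson–Schwinger equations of random matrix theory [Gu], and signed real counts by Euler numbers, as in [FK].

## 2. Proof of Theorem A

Let $L_U\subset\mathcal A$ be the space of algebras having $U$ as a subalgebra. Its annihilator is $\Lambda^kU\otimes U^\perp$, so
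$$L_U^\perp\cap L_{U'}^\perp=\Lambda^k(U\cap U')\otimes(U+U')^\perp. \tag{1}$$
Choose a decomposition $V=U\oplus W$, and split the values of $A$ as $A=A_U+A_W$. The graph of $\phi:U\to W$ is a subalgebra exactly when
$$(A_W-\phi A_U)\circ\Lambda^k(1+\phi)=0. \tag{2}$$
For $A\in L_U$, let $J_U$ be the part of (2) linear in $\phi$.

### 2.1. Part 1

If $k+2\le j<n$, then $\binom jk(n-j)>j(n-j)=\dim\operatorname{Gr}(j,V)$. Hence a generic algebra has no $j$-dimensional subalgebra.

A $(k-1)$-dimensional subspace $P$ defines, up to scale, a multiplication operator on $V/P$. As in [T2], an eigenvector gives a $k$-dimensional subalgebra, so these always exist.

The variety of pairs $(U,A)$ with $\dim U=k$ and $A\in L_U$ has dimension $\dim\mathcal A+(k-1)(n-k)$. By varying $A_W$ on $W\otimes\Lambda^{k-1}U$, we can make $J_U:W^k\to W$ any linear map. The non-surjective maps have codimension $(k-1)(n-k)+1$. So the generic fibre $X$ over $K(\mathcal A)$ is smooth of pure dimension $(k-1)(n-k)>0$.

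By (1), distinct $k$-planes impose independent conditions. The triples $(U,U',A)$ with $U\ne U'$ and $A\in L_U\cap L_{U'}$ therefore form a vector bundle over an irreducible base. The diagonal is nowhere dense in $X\times X$, so $X\times X$ is irreducible. If $X$ had several geometric components, the pairs lying on the same component would form a proper open and closed subset of $X\times X$. Thus $X$ is geometrically irreducible.

### 2.2. The Jacobian determinant

From now on $\dim U=m\ge3$. Choose a basis $e_1,\dots,e_m$ of $U$, and let $\iota_a$ be contraction with $e_a^*$. Put
$$\eta_a=\iota_a(e_1\wedge\dots\wedge e_m),\qquad \eta_{ab}=\iota_b\eta_a,\qquad y_b=\phi(e_b).$$
Write $A(\eta_a)=\sum_bB_{ab}e_b$. Then $J_U:W^m\to W^m$ is given by
$$(J_Uy)_a=\sum_b\bigl(A_W(y_b\wedge\eta_{ab})-B_{ab}y_b\bigr). \tag{3}$$
The zero $U$ is simple exactly when $\det J_U\neq0$.

**Lemma 1.** *The polynomial $\det J_U$ is irreducible on $L_U$. For $U\ne U'$, the restrictions of $\det J_U$ and $\det J_{U'}$ to $L_U\cap L_{U'}$ are nonzero and coprime.*

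*Proof.* Choose a basis of $V$ in which $U$ and $U'$ are coordinate subspaces. Let $\mathcal T$ be the linear space of algebras
$$A(e_{i_1}\wedge\dots\wedge e_{i_k})=\sum_{s}(-1)^{s-1}\,t_{\{i_1,\dots,i_k\}\setminus i_s,\;i_s}\,e_{i_s}\qquad(i_1<\dots<i_k),$$
with independent parameters $t_{P,i}$, where $|P|=k-1$ and $i\notin P$. Every coordinate subspace is a subalgebra of these algebras.

Let $I$ be the index set of $U$. On $\mathcal T$, the map (3) is a direct sum of $m\times m$ blocks $J^{I,l}$, $l\notin I$, with zero diagonal and
$$J^{I,l}_{ab}=\pm(t_{P,l}-t_{P,b}),\qquad P=I\setminus\{a,b\},\quad a\ne b.$$
The off-diagonal entries of one block are linearly independent, so we may regard them as variables.

The classical argument for determinants shows that $\det J^{I,l}$ is irreducible. It is homogeneous of degree one in each row and each column. So in a factorization, each row and each column belongs to exactly one factor. Every off-diagonal entry occurs, so row $a$ and column $b$ belong to the same factor whenever $a\ne b$. For $m\ge3$ this connects all rows and columns.

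The parameters occurring in $\det J^{I,l}$ are exactly the $t_{P,i}$ with $P\subset I$ and $i\in (I\cup\{l\})\setminus P$. For $i=l$, this holds because the cofactors of $(a,b)$ and $(b,a)$ cannot cancel: only the second involves row $a$. Since $|P|\ge1$, these parameters determine $(I,l)$. Hence the polynomials $\det J^{I,l}$ are pairwise non-proportional.

Thus $\det J_U$ and $\det J_{U'}$ are nonzero and coprime on $\mathcal T$. A nonconstant common factor on $L_U\cap L_{U'}$ would be homogeneous, and would restrict to one on $\mathcal T$. This proves the second assertion.

Let $f$ be an irreducible factor of $\det J_U$ on $L_U$. The connected group $\mathrm{GL}(W)$ fixes $\det J_U$, so it preserves $f$ up to scalars. Its permutation matrices preserve $\mathcal T$ and permute the blocks transitively. Therefore $f|_{\mathcal T}$, being divisible by one $\det J^{I,l}$, is divisible by all $r$ of them. So $\deg f=D=\deg\det J_U$. ∎

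**Lemma 2.** *Some algebra has an isolated zero of length exactly $2$.*

*Proof.* Let $w_1,\dots,w_r$ be a basis of $W$. Set
$$A(\eta_a)=-e_{a+1}\ (a<m),\qquad A(w_1\wedge\eta_{m1})=-e_1,\qquad A(w_l\wedge\eta_{m1})=w_l\ (l\ge2),$$
and let all other basis products vanish.

Evaluating (2) on $\eta_2,\dots,\eta_{m-1}$ gives $y_3=\dots=y_m=0$. Evaluating it on $\eta_1$ then gives $y_2=0$. With $y_1=\sum t_lw_l$, evaluating it on $\eta_m$ gives $t_1^2=0$ and $(1+t_1)t_l=0$ for $l\ge2$. The local ring is $K[t_1]/(t_1^2)$. ∎

### 2.3. Parts 2 and 3

The variety $Z=\{(U,A):A\in L_U\}$ is smooth and irreducible of dimension $\dim\mathcal A$. The projection $\pi:Z\to\mathcal A$ is proper. By Lemma 1, $\mathcal R=\{\det J_U=0\}$ is an irreducible divisor in $Z$. Put $\mathcal E=\pi(\mathcal R)$.

An algebra outside $\mathcal E$ has only simple zeros, hence exactly $N$ zeros. For an algebra in $\mathcal E$, the zero scheme is either infinite or non-reduced of length $N$. So $\mathcal E$ is the set described in part 2.

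For $1\le j\le\min(m,r)$, let
$$Y_j=\{(U,U',A):\dim(U\cap U')=m-j,\ A\in L_U\cap L_{U'}\}.$$
This is a vector bundle over a $\mathrm{GL}(V)$-orbit of codimension $(m-j)(r-j)$ in $G\times G$. By (1),
$$\dim\mathcal A-\dim Y_j=\begin{cases}(m-2)(r-1),&j=1,\\ (m-j)(r-j),&j\ge2.\end{cases} \tag{4}$$

These numbers are nonnegative. By Lemma 1, the algebras with two distinct non-simple zeros therefore lie in codimension at least two.

By Lemma 2 and semicontinuity, the zeros of length two form a dense open subset of $\mathcal R$, on which $\pi$ is quasi-finite. So $\mathcal E$ is an irreducible hypersurface, and a generic $A_0\in\mathcal E$ has one double zero and $N-2$ simple zeros. This proves part 2.

The generic fibre of $\pi$ is étale. By (4), only the irreducible variety $Y_{\min(m,r)}$ dominates $\mathcal A$. Hence the Galois group is doubly transitive.

Near $A_0$ the map $\pi$ is finite. It is also flat, because both varieties are smooth of the same dimension. Over $\widehat{\mathcal O}_{\mathcal A,A_0}$, its coordinate ring splits into completed local rings of $Z$. These are domains, free of ranks $1,\dots,1,2$. Over the fraction field, the fibre thus consists of $N-2$ rational points and one separable quadratic point. So the Galois group contains a transposition, also in characteristic $2$. A doubly transitive group containing a transposition is $\mathfrak S_N$. ∎

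## 3. Proof of Theorem B, part 1

Let $x_1,\dots,x_m$ and $q_1,\dots,q_r$ be the Chern roots of $S^*$ and $Q$, and put $H=\sum x_i=\sum q_j$. We have $c_j(Q)=h_j(x)$, the complete symmetric polynomial. The Schur polynomials $s_\lambda(x)$ with $\lambda\subset(r^m)$ are the Schubert classes, and the others vanish [F, Ch. 14].

Since $c_D(E)=\sum_dH^dc_{D-d}(S\otimes Q)$,
$$N=\int_0^\infty e^{-z}\Bigl(\int_Ge^{zH}c(S\otimes Q)\Bigr)dz .$$
The dual Cauchy identity gives
$$c(S\otimes Q)=\prod_{i,j}(1-x_i+q_j)=\sum_{\lambda\subset(r^m)}s_\lambda(1-x)\,s_{\lambda^c}(x),$$
where $\lambda^c$ is the complementary diagram. By Poincaré duality the inner integral equals $\sum_\lambda[s_\lambda]\bigl(e^{zH}s_\lambda(1-x)\bigr)$.

Put $l_i=\lambda_i+m-i$ and $\Delta=\prod_{i<j}(x_i-x_j)$. The term indexed by $\lambda$ is the coefficient of $\prod x_i^{l_i}$ in
$$\Delta\, e^{zH}s_\lambda(1-x)=(-1)^{\binom m2}\det\bigl(e^{zx_i}(1-x_i)^{l_j}\bigr).$$
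This coefficient is $(-1)^{\binom m2}\det(M_{l_il_j})$. As $\lambda$ varies we obtain all principal $m\times m$ minors of $M$, whose sum is $[t^m]\det(1+tM)$. ∎

## 4. Proof of Theorem B, part 2

Expanding the logarithms gives $\log\Phi(w)=1+O(w)$. So $\Phi$ is continuous and positive on $[-\frac13,1]$, which contains every value of $w$. By passing to subsequences, it suffices to treat three regimes: $m$ fixed, $r$ fixed, and $\min(m,r)\to\infty$.

For a symmetric polynomial $f$, homogeneous of degree $D$, Schur orthogonality gives
$$\int_Gf=[s_{(r^m)}]f=\int_{|x_i|=1}f(x)\prod_i x_i^{-r}\,d\mu . \tag{5}$$
Here $\mu$ is the probability measure with density $|\Delta|^2/m!$ on the torus. Equivalently, $\int_G f$ is a fixed nonzero multiple of the coefficient of $\prod x_i^{-1}$ in $f\Delta^2\prod x_i^{-n}$. The same holds in the variables $q_j$, with $m$ and $r$ interchanged.

### 4.1. One of $m,r$ is fixed

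Let $s$ be the fixed number and $R\to\infty$ the other. If $s=m$, put $\sigma=-1$. If $s=r$, put $\sigma=1$ and write $x_i$ for $q_i$ in this subsection. In both cases $\lambda=s+\sigma\ge2$, and
$$c_D(E)=\prod_{i=1}^s\ \sum_{j=0}^Rh_j(-\sigma x)(H+\sigma x_i)^{R-j}.$$
On the torus $|h_j|\le\binom{s+j-1}j$, so
$$|c_D(E)|\le3^{s^2}\prod_i\max\bigl(|H+\sigma x_i|,\tfrac32\bigr)^R .$$
The product of the maxima is less than $\lambda^s$ unless all $x_i$ are equal. When $\sigma=-1$, this uses $s\ge3$.

The integrand in (5) is invariant under scalars. Modulo scalars, the complement of any neighbourhood of $(1,\dots,1)$ therefore contributes exponentially less than $\lambda^D$. Near this point write $x_j=e^{i\theta_j}$ with $\sum\theta_j=0$. Uniformly there,
$$c_D(E)=\prod_i(H+\sigma x_i)^R\cdot\Bigl(\prod_{i,l}\Bigl(1+\frac{\sigma x_l}{H+\sigma x_i}\Bigr)^{-1}+o(1)\Bigr).$$
Taylor expansion gives
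$$\sum_i\log\frac{H+\sigma x_i}{\lambda}=-\frac{1-\lambda^{-2}}2|\theta|^2+O(|\theta|^3),\qquad s\log\frac Hs=-\frac12|\theta|^2+O(|\theta|^3).$$

Apply (5) to both $N$ and $\deg G=\int_GH^D$, and rescale $\theta$ by $R^{-1/2}$. The space of $\theta$ has dimension $s-1$, and the leading term of $|\Delta|^2$ is homogeneous of degree $s(s-1)$. Dominated convergence gives
$$\frac N{\deg G}\sim\Bigl(\frac\lambda s\Bigr)^D\Bigl(1+\frac\sigma\lambda\Bigr)^{-s^2}(1-\lambda^{-2})^{-(s^2-1)/2}. \tag{6}$$
Put $w_0=\sigma/s$, so that $w=w_0-\sigma/R$. Then
$$1+\frac\sigma\lambda=\frac{1+2w_0}{1+w_0},\qquad 1-\lambda^{-2}=\frac{1+2w_0}{(1+w_0)^2},\qquad \Bigl(\frac\lambda s\Bigr)^D\sim(1+w)^De^{1/(w_0(1+w_0))}.$$
So (6) is asymptotic to $\Phi(w_0)(1+w)^D$, as required.

### 4.2. Both $m$ and $r$ tend to infinity

For homogeneous $f$ of degree $d\le D$, put
$$\ell(f)=\frac1{\deg G}\int_GfH^{D-d},$$
and extend $\ell$ linearly. Let $E^0$ be the formal bundle with Chern roots $q_j-x_i-wH$. It has $c_1(E^0)=0$. With $\gamma_d=\ell(c_d(E^0))$,
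$$\frac{N}{(1+w)^D\deg G}=\sum_{d=0}^D\gamma_d\,(1+w)^{-d}. \tag{7}$$

**Proposition 3.** *There is an absolute constant $C$ such that $|\gamma_d|\le C2^{-d}$ for all $d$, once $\min(m,r)$ is large. For fixed $d$, we have $\gamma_d\to[t^d]e^{t^2}$ as $\min(m,r)\to\infty$.*

Since $w\to0$, the proposition shows that (7) tends to $e=\Phi(0)$, which completes Theorem B.

Duality of Grassmannians interchanges $m$ and $r$ and multiplies $\gamma_d$ by $(-1)^d$. We may therefore assume $m\le r$. Put
$$u=1/m,\qquad v=1/r,\qquad z_i=x_i-uH,\qquad p_j=\sum_iz_i^j.$$
Thus $p_0=m$ and $p_1=0$. Regard $p_2,p_3,\dots$ as formal variables of weights $2,3,\dots$, which are evaluated when $\ell$ is applied. In a polynomial in $H$ and the $p_j$ of weight at most $D$, setting $H=1$ does not change $\ell$.

**Step 1: a recursion.** Let $a\ge1$, let $F=\prod_jp_{b_j}$ with all $b_j\geq 2$, and suppose $d=a+1+\sum b_j\le D$. We claim that
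$$-(D-d+1)\,\ell(p_{a+1}F)=\ell\Bigl((T_1+T_2)F+\sum_jb_j\,T^{(b_j)}F/p_{b_j}\Bigr), \tag{8}$$
where, with sums over $b,c\ge0$,
$$\begin{aligned}
T_1&=\sum_{b+c=a}p_bp_c-\bigl(m+(d-1+a)u\bigr)p_a,\\
T_2&=u\sum_{b+c=a-1}p_bp_c-au^2p_{a-1},\\
T^{(b)}&=p_{a+b}+up_{a+b-1}-up_{b-1}p_{a+1}-u^2p_{b-1}p_a .
\end{aligned}$$

Let $\xi_i=x_iz_i^a$ and $\xi=\sum\xi_i\partial_i$. The coefficient of $\prod x_i^{-1}$ in
$$\sum_i\partial_i\Bigl(\xi_i\,F\,H^{D-d+1}\Delta^2\prod_lx_l^{-n}\Bigr)$$
is zero. Expand by the product rule, setting $H=1$ after differentiating. The terms are
$$\begin{aligned}
\sum_i\partial_i\xi_i+\frac{\xi(\Delta^2)}{\Delta^2}&=\sum_{b+c=a}p_bp_c+u\sum_{b+c=a-1}p_bp_c-au(p_a+up_{a-1}),\\
-n\sum_i\xi_i/x_i&=-np_a,\qquad \xi(H)=p_{a+1}+up_a,\qquad \xi(p_b)=bT^{(b)}.
\end{aligned}$$
Together with (5), these give (8). Every monomial on the right of (8) has weight less than $d$.

**Step 2: a bound for $\ell$.** Given $0<\varepsilon\le\frac12$ and $d_0\geq 0$, put $\alpha=4(m+d_0)/D$. Define $\|p_j\|=\alpha\varepsilon^{j-2}$ for $j\ge2$. Extend this multiplicatively to monomials, and to polynomials by $\|\sum c_FF\|=\sum|c_F|\,\|F\|$. This norm is submultiplicative.

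*Claim. There is $\delta=\delta(\varepsilon)\in(0,\varepsilon/8]$ such that, if $u\le\delta$ and $d_0\le\delta D$, then $|\ell(f)|\le\|f\|$ for all $f$ of weight at most $d_0$.*

It suffices to treat monomials. We induct on the weight, starting from $\ell(1)=1$. Note that $\alpha\le8\delta$. After division by $\|p_{a+1}F\|$, the terms on the right of (8) have the following bounds.

| Term | Bound on the divided norm |
|---|---|
| $T_1F$ | $(m+2du)\varepsilon^{-1}+d\alpha\varepsilon^{-3}$ |
| $T_2F$, $a=1$ | $m/\alpha$ |
| $T_2F$, $a\ge2$ | $(2+du^2)\varepsilon^{-2}+du\alpha\varepsilon^{-4}$ |
| the sum over $j$ | $d\bigl((\varepsilon+u)/\alpha+u\varepsilon^{-1}+u^2\varepsilon^{-2}\bigr)$ |

The total is at most
$$\frac{m+d}{\alpha}+O_\varepsilon(\delta)D\le\Bigl(\frac14+O_\varepsilon(\delta)\Bigr)D.$$
For small $\delta$ this is at most $D/2\le D-d+1$. So (8) completes the induction.

**Step 3: the bound for $d\le\delta D$.** Put $\psi=\sum_{j\ge2}(-1)^jp_j/j!$. Since $\operatorname{ch}Q=n-\operatorname{ch}S$,
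$$\operatorname{ch}E^0=m\bigl(ne^{-vH}-me^{-(u+v)H}\bigr)+\psi\bigl(ne^{-vH}-2me^{-(u+v)H}\bigr)-\psi^2e^{-(u+v)H}. \tag{9}$$
Let $P_j$ be $j!\operatorname{ch}_jE^0$ with $H=1$, and take $d_0=d$. Under the hypotheses of the claim,
$$u+v\le\varepsilon,\quad \alpha\le\varepsilon,\quad mnv^2\le2,\quad m^2(u+v)^2\le4,\quad n+2m\le4r.$$
Estimating the three terms of (9) gives, for $j\ge2$,
$$\|P_j\|\le(6+4r\alpha\,2^j+3^j)\,\varepsilon^{j-2}\le18\,(1+d/m)\,3^j\varepsilon^{j-2}. \tag{10}$$
Newton's identities read
$$\sum_i c_i(E^0)t^i=\exp\sum_{j\ge2}(-1)^{j-1}P_jt^j/j. \tag{11}$$
Take $\varepsilon=1/24$ and majorize (11) at $t=4$. By (10) and the claim,
$$|\gamma_d|\le4^{-d}e^{C_1(1+d/m)}$$
for an absolute constant $C_1$. For large $m$ this is at most $e^{C_1}2^{-d}$.

**Step 4: the bound for $d>\delta D$.** Here $\delta=\delta(1/24)$. Represent the Chern classes by the polynomials defined by
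$$\sum_dc_d(E^0)t^{D-d}=\prod_{i=1}^m\sum_{j=0}^rh_j(x)(t-x_i-wH)^{r-j}.$$
For $|t|=|x_i|=1$ we have $|wH|\le1$. Each of the $m$ factors therefore has modulus at most $3^r(3/2)^m\le(9/2)^r$. Cauchy's estimate gives $|c_d(E^0)|\le(9/2)^D$ on the torus.

Also $\deg G\ge D!/(2r)^D\ge(m/(2e))^D$. By (5),
$$|\gamma_d|\le(9e)^Dm^{-d}\le\bigl((9e)^{1/\delta}/m\bigr)^d.$$
For large $m$ this is at most $2^{-d}$.

**Step 5: the limit.** Fix $d$. For every $\varepsilon$, the claim and (10) apply once $m$ is large. Hence $\ell$ tends to zero on each fixed monomial in the $P_j$ that contains a factor with $j\ge3$.

By (9),
$$P_2=-2+(1-m/r)(rp_2+1).$$
Apply (8) with $a=1$ and $F=p_2^{i-1}$, and multiply by $r^i/D$. Bounding the sum over $j$ by the claim, we obtain for fixed $i$
$$-(1+o(1))\,\ell\bigl((rp_2)^i\bigr)=(1-u^2)\,\ell\bigl((rp_2)^{i-1}\bigr)+O_i(1/m).$$
Thus $\ell((rp_2)^i)\to(-1)^i$, and so $\ell(P_2^i)\to(-2)^i$. Now (11) gives $\gamma_d\to[t^d]e^{t^2}$. This proves Proposition 3 and Theorem B. ∎

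## 5. Proof of Theorem C

### 5.1. Part 1

Here $D$ is even. Choose an inner product on $V$, and let $\widetilde G$ be the Grassmannian of oriented $m$-planes. On $\widetilde G$ the Hodge star identifies $\Lambda^{m-1}S$ with $S$. Therefore
$$E\cong\operatorname{Hom}(S,Q)=T\widetilde G.$$
An algebra thus defines a vector field whose zeros are its oriented $m$-dimensional subalgebras.

Counting Schubert cells, that is, evaluating the Gaussian binomial coefficient at $-1$, gives
$$\chi(\widetilde G)=2\sum_{\lambda\subset(r^m)}(-1)^{|\lambda|}=2\binom{a+b}a .$$
By the Poincaré–Hopf theorem a zero exists. Outside $\mathcal E$ all indices are $\pm1$, so there are at least $2\binom{a+b}a$ zeros. Each subalgebra accounts for two of them.

### 5.2. Part 2

Now $m=2a+1$ and $r=2b+1$. The Chern number $N_{m,r}$ is defined for all $m,r\ge1$. We have $N_{1,r}=\int_{\mathbb P^r}c_r(Q)=1$, and $N_{m,1}=(2^{m+1}-1)/3$ is odd. By Pascal's rule it suffices to prove, for odd $m,r\ge3$, that
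$$N_{m,r}\equiv N_{m,r-2}+N_{m-2,r}\pmod2. \tag{12}$$

Let $\mathbb C^*$ act on $\mathbb C^{n-2}\oplus\mathbb C^2$ with weights $0$ and $1$. The localization formula [AB] expresses $N$ as the sum, over the fixed components, of the integral of the equivariant Euler class of $E$ divided by that of the normal bundle. Set the equivariant parameter equal to $1$. All normal weights are $\pm1$, so the denominators are invertible in integral cohomology. We may therefore reduce modulo $2$. There are three fixed components.

On $\operatorname{Gr}(m,n-2)$ and on $\operatorname{Gr}(m-2,n-2)$, the bundle $E$ splits into two summands. One is the bundle $E$ of the smaller Grassmannian, with even weight, so its Euler class modulo $2$ has top degree. The other has odd weight, so its Euler class has constant term $1$. These two components contribute $N_{m,r-2}$ and $N_{m-2,r}$.

The third component is $\mathbb P^1\times Y$ with $Y=\operatorname{Gr}(m-1,n-2)$. There $S=S_0\oplus L$ and $Q=Q_0\oplus L'$, where $S_0,Q_0$ come from $Y$. Modulo $2$, both $L$ and $L'$ have equivariant class $s=1+\tau$, where $\tau$ is the point class of $\mathbb P^1$. Note that $s^2=1$.

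Let $H$ denote the Plücker class of $Y$. Since $c(S_0)c(Q_0)=1$, the normal bundle has Euler class $s^{n-2}=1$. The summands of $E$ have these Euler classes:

* $L\otimes L'\otimes\det S^*$ has class $H+s$;
* $(S_0\otimes L'\oplus L\otimes Q_0)\otimes\det S^*$ has class $H^{n-2}$;
* $S_0\otimes Q_0\otimes\det S^*$ has class $\sum_ic_i(S_0\otimes Q_0)(H+s)^{\dim Y-i}$.

The last class is $g^2$ for some $g\in H^*(Y;\mathbb F_2)$. Indeed, $\dim Y$ is even, $(H+s)^2=(H+1)^2$, and
$$c(S_0\otimes Q_0)\equiv c(S_0)^{n-2}/c(\Lambda^2S_0)^2$$
is a square. By Wu's formula, the third component contributes
$$\int_YH^{n-2}g^2=\int_Y\mathrm{Sq}^2(H^{n-3}g^2)=\int_Yc_1(Y)H^{n-3}g^2=0,$$
because $c_1(Y)=(n-2)H$ is even. This proves (12).

If $N$ is odd, complex conjugation fixes one of the $N$ complex subalgebras of any real algebra outside $\mathcal E$. Such algebras are dense, and the real Grassmannian is compact. Hence every real algebra has a real $m$-dimensional subalgebra.

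### 5.3. Part 3

On the real vector space $\mathbb C^3$ define
$$[x,y]=T\,\overline{x\times y},\qquad T=\operatorname{diag}(1,1,1+i),$$
where $\times$ is the complex bilinear cross product. Suppose $U$ is a subalgebra of real dimension $3$. Its complex span has dimension $2$ or $3$.

If the span is a plane, it has the form $\{z:\nu^{\mathsf T}z=0\}$ with $\nu=x\times y\ne0$ and $x,y\in U$. Then $[x,y]\in U$ gives $\nu^{\mathsf T}T\bar\nu=0$. But the real part of this number is $|\nu|^2>0$.

Otherwise $U=g\mathbb R^3$ with $g\in\mathrm{GL}_3(\mathbb C)$. Since $gx\times gy=(\det g)(g^{\mathsf T})^{-1}(x\times y)$, the invertible matrix
$$B=\overline{\det g}\;g^{-1}T(g^*)^{-1}$$
must be real. With $\zeta=\det g/\overline{\det g}$, we get
$$B(B^{\mathsf T})^{-1}=B(B^*)^{-1}=\zeta^{-1}g^{-1}\operatorname{diag}(1,1,i)\,g .$$
The left side has determinant $1$. It also has eigenvalue $1$, because $B-B^{\mathsf T}$ is skew-symmetric of odd size. Hence $\zeta^3=i$ and $\zeta\in\{1,i\}$, which is impossible. ∎
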